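\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}

\newtheorem*{tma}{Theorem \ref{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exe}[thm]{Example}
\newcommand{\D}{\mathscr{D}}

\title{Alternating and symmetric monodromy of branched coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ be a closed connected surface with $\chi(N)\leq 0$. We show that all admissible branch data of degree $d$ are realized on $N$ by a covering whose monodromy group contains the alternating group. Moreover, we decide exactly when the group can be the symmetric group and when it can be the alternating group. In particular, we determine the permutations that are commutators of generating pairs of each of these groups.
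\end{abstract}

\section*{Introduction}

The local degrees of a $d$-fold branched covering $M\to N$ of closed connected surfaces form a collection $\D$ of partitions of $d$, its \emph{branch data}. Their total defect is even, and collections with this property are called \emph{admissible}. Suppose that $\chi(N)\leq0$. Husemoller \cite{Hu} in 1962 and Ezell \cite{Ez} in 1978 proved that all admissible data occur on $N$. In 2003, Bogatyi, Gon\c calves, Kudryavtseva and Zieschang \cite{BGKZ} obtained realizations that are \emph{primitive}, that is, surjective on $\pi_1$. Bedoya and Gon\c calves \cite[Theorem 3.3]{BG} then obtained realizations that are also \emph{indecomposable}, which means that the monodromy group is a primitive subgroup of $\Sigma_d$. Indecomposability over the projective plane was later studied in \cite{BG2,BGK,BG3}.

These results do not say which group occurs. Neftin and Zieve \cite{NZ} described the indecomposable coverings of Riemann surfaces with group other than $A_d$ and $\Sigma_d$ when $d$ is large compared with the genus of $M$. Here we ask, with no restriction on degree or genus, whether each of these two groups can be prescribed together with $\D$. We call $G$ \emph{compatible} with $\D$ if either $G=\Sigma_d$, or $G=A_d$ and every partition in $\D$ has even defect. Writing $T_1$ for the torus, we prove:

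\begin{tma}
Let $\chi(N)\leq0$, let $\D$ be non-trivial admissible data of degree $d$, and let $G\in\{A_d,\Sigma_d\}$ be compatible with $\D$. Then $\D$ is realized on $N$ with monodromy group $G$ if and only if none of the following holds:
\begin{itemize}
\item[(a)] $N$ is orientable, $G=A_3$ and $\D=\{[3]\}$;
\item[(b)] $N$ is orientable, $G=A_4$ and exactly one member of $\D$ is $[3,1]$;
\item[(c)] $N=T_1$, $G=\Sigma_4$ and every member of $\D$ is $[2,2]$;
\item[(d)] $N=T_1$, $\D=\{D\}$ and $(G,D)$ is one of
\[(A_5,[2,2,1]),\quad(\Sigma_6,[2,2,1,1]),\quad(A_6,[3,3]),\quad(A_8,[2^4]),\]
or $(A_d,[3,1^{d-3}])$ with $d\geq6$ even.
\end{itemize}
\end{tma}

No data are exceptional for both groups. Thus the primitive group in the theorem of Bedoya and Gon\c calves can always be taken to contain $A_d$, and to be $\Sigma_d$ if $d\neq4,6$. The sphere and the projective plane are not treated here.

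For one branch point on $T_1$, the problem is to find the commutators of generating pairs of $G$. Evans treated certain cyclic structures in 1985 (see the account in \cite{Z}), and in 2009 Garion and Shalev \cite{GS} showed that almost all elements of a large finite simple group are such commutators. The closest earlier result is due to Zmiaikou \cite{Z}, in 2014. If $d\geq10$ and $p$ is a prime with $\lfloor3d/4\rfloor\leq p\leq d-3$, he obtains, for both groups, every even permutation moving at least $p+2$ points. Theorem \ref{one} settles the question for all permutations and all degrees. Generating pairs of $A_d$ for $d\leq9$ had been studied individually (see \cite{Z}), and we claim no novelty for the isolated small exceptions.

From \cite{BG} we take the reduction to one branch point and the simultaneous treatment of the torus and the Klein bottle. As in \cite{Z}, we factor a permutation into two cycles of equal length, following Bertram \cite{Be}, and adjust the conjugating element to obtain transitivity and the desired sign. The new ingredient is a factorization into short cycles whose supports overlap aperiodically. This forces primitivity whatever the length of the cycles, and a theorem of Jones \cite{J} then identifies the group.

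There are four sections. Section 1 fixes notation and states the results we quote. Section 2 shows that the exceptions cannot be realized. Section 3 deduces the main theorem from the case of one branch point, and Section 4 proves that case.

\section{Preliminaries and notation}

\subsection{On permutations}

The group $\Sigma_d$ acts on the right on $\Omega=\{1,\dots,d\}$. Products are read from left to right, and $a^b=b^{-1}ab$. We write $\alpha\in D$ if $\alpha$ has cyclic structure $D$; exponents in a partition denote repeated parts. If $D$ has $t$ parts, its \emph{defect} is $\nu(D)=\nu(\alpha)=d-t$, and $D$ is \emph{even} if $\nu(D)$ is even. We set
\[w_+(a,b)=a\,(a^b)^{-1}=ab^{-1}a^{-1}b,\qquad w_-(a,b)=a\,a^b=(ab^{-1})^2b^2 .\]
On the generating pairs of a group, $w_+$ takes the same values as the commutator, and $w_-$ takes the same values as $x^2y^2$.

\begin{thm}\label{jones}
Let $G\leq\Sigma_d$ be a primitive group that contains an $l$-cycle, $l\geq2$, and does not contain $A_d$.
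\begin{itemize}
\item[(1)] {\rm(Jordan; \cite[Theorem 3.3A]{DM})} Then $l\geq4$.
\item[(2)] {\rm(Jones \cite[Theorem 1.2]{J})} If $l\leq d-2$, then $l=d-2$, the number $q=d-1$ is a prime power, and $PGL_2(q)\leq G\leq P\Gamma L_2(q)$. \qed
\end{itemize}
\end{thm}

Part (2) depends on the classification of finite simple groups.

\begin{lema}[{\cite[Lemmas 4.2, 4.3 and 4.5]{EKS}}]\label{eks}
Let $A,B$ be partitions of $d$ and $m=\nu(A)+\nu(B)$. There are $\gamma\in A$ and $\delta\in B$ with the following properties. If $m\leq d-1$, then $\nu(\gamma\delta)=m$. If $m\geq d$, then $\gamma\delta$ lies in $[d]$ or $[d-1,1]$, unless $A=B=[2,\dots,2]$, in which case $\gamma\delta\in[d/2,d/2]$. \qed
\end{lema}

We also use that every element of $A_d$, $d\geq5$, is a commutator in $A_d$ (Miller; see Ore \cite{O}). An outer automorphism of $\Sigma_6$ preserves $A_6$ and the class $[2,2,1,1]$, exchanges $[3,1^3]$ with $[3,3]$, and exchanges $[3,2,1]$ with $[6]$.

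\subsection{On coverings and their monodromy}

Throughout, $N$ is the orientable surface $T_g$ with $g\geq1$ or the nonorientable surface $P_g$ with $g\geq2$. \emph{Non-trivial data} are a non-empty list $\D=\{D_1,\dots,D_r\}$ of partitions of $d$ different from $[1^d]$. They are admissible if $\sum\nu(D_i)$ is even.

By Hurwitz's classical correspondence (see \cite{EKS} or \cite[Section 1]{BG}), $\D$ is realized on $N$ with transitive monodromy group $G$ if and only if $G$ is generated by permutations $\gamma_i\in D_i$ together with permutations $a_j,b_j$ (respectively $x_j$) such that
\begin{equation}\label{rel}
\gamma_1\cdots\gamma_r=
\begin{cases}
w_+(a_1,b_1)\cdots w_+(a_g,b_g)&\text{if }N=T_g,\\
x_1^2\cdots x_g^2&\text{if }N=P_g.
\end{cases}
\end{equation}
The covering is indecomposable if and only if $G$ is primitive \cite[Section 1]{BG}. In that case it is surjective on $\pi_1$, since otherwise it would factor through a non-trivial unbranched covering.

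\section{Obstructions to realization}

Let $V$ denote the normal subgroup of order four in $\Sigma_4$.

\begin{prop}\label{small}
There is no realization in cases {\rm(a)}, {\rm(b)} and {\rm(c)}.
\end{prop}
\begin{proof}
If $N$ is orientable, $\gamma_1\cdots\gamma_r$ lies in the commutator subgroup of $G$. This subgroup is trivial for $A_3$, which excludes (a). It is $V$ for $A_4$, which excludes (b), where exactly one $\gamma_i$ lies outside $V$. In (c) all the $\gamma_i$ lie in $V$, so $\Sigma_4/V\cong\Sigma_3$ would be a quotient of the abelian group $\pi_1(T_1)$.
\end{proof}

The first assertion below is a known consequence of the classification of square-tiled surfaces of genus two with one singularity (see \cite{Mc,JM}). We give a direct proof. Like \cite{Mc}, it uses a spin structure.

\begin{prop}\label{spin}
For even $d\geq4$, no generating pair of $A_d$ has a $3$-cycle as commutator. No generating pair of $A_6$ has commutator in $[3,3]$.
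\end{prop}
\begin{proof}
The second assertion follows from the first by an outer automorphism. Suppose that $\phi:M\to\mathbb C/\mathbb Z[i]$ realizes $\{[3,1^{d-3}]\}$ with group $A_d$, where $d$ is even. Then $M$ has genus two, and $\phi^*dz$ has a single zero $P$, of order two.

We use the following facts \cite{Jo}, \cite[Section 3]{KZ}. There is a quadratic form $Q$ on $H_1(M;\mathbb Z_2)$ with $Q(u+v)=Q(u)+Q(v)+u\cdot v$. Its value on a smooth simple closed curve avoiding $P$ is one plus the winding number of the tangent vector in the flat structure. Its Arf invariant is $\dim H^0(M,\mathcal O(P))\bmod2$, which is $1$.

Let $u$ and $v$ be the classes of the full preimages of a horizontal and a vertical circle missing the branch point. Each preimage is a disjoint union of closed geodesics, one for each cycle of an even permutation. Since $d$ is even, their number is even. Each geodesic has $Q=1$, so $Q(u)=Q(v)=0$. Also $u\cdot v=d=0$ in $\mathbb Z_2$.

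For any class $y$, the numbers $u\cdot y$ and $v\cdot y$ are the intersection numbers of $\phi_*y$ with the two circles. Since $\phi_*$ is surjective, $u$ and $v$ are independent. Thus $Q$ vanishes on a Lagrangian subspace, and its Arf invariant is $0$, a contradiction.
\end{proof}

\begin{prop}\label{rank}
No generating pair of $A_5$ has commutator in $[2,2,1]$, and no generating pair of $A_8$ has commutator in $[2^4]$.
\end{prop}
\begin{proof}
We use $A_5\cong SL_2(4)$ and $A_8\cong GL_4(2)$. The natural modules of these groups are absolutely irreducible. All involutions of $SL_2(4)$ are transvections. The $105$ transvections of $GL_4(2)$ correspond to $[2^4]$, because the other class of involutions of $A_8$ has $210$ elements.

If $w_+(a,b)$ is a transvection, then $XY-YX$ has rank one for $X=a$ and $Y=b^{-1}$. By a theorem of Laffey and Guralnick \cite{La,Gu}, $X$ and $Y$ then have a common proper non-zero invariant subspace over the algebraic closure, so they do not generate the group.

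We recall the known short argument. Subtracting a scalar, assume that $Y$ is singular; it is non-zero. If $\ker Y$ is $X$-invariant, we are done. Otherwise there is $v$ with $Yv=0$ and $YXv\neq0$. The image of $XY-YX$ is spanned by $YXv$, so it lies in $\operatorname{Im}Y$. Hence $\operatorname{Im}Y$ is $X$-invariant.
\end{proof}

\begin{prop}\label{six}
No generating pair of $\Sigma_6$ has commutator in $[2,2,1,1]$.
\end{prop}
\begin{proof}
Suppose that $\langle a,b\rangle=\Sigma_6$ and $\alpha=w_+(a,b)\in[2,2,1,1]$. Both conditions survive exchanging $a$ and $b$, replacing $b$ by $a^kb$, and applying an automorphism. So we may assume that $a$ and $b$ are odd. As two involutions generate a dihedral group, we may also assume that $a$ is not an involution. After an outer automorphism, if necessary, $a$ is a $4$-cycle or a $6$-cycle. Put $c=a^b$, so that $\alpha=ac^{-1}$.

Let $a$ be a $4$-cycle, and let $S,T$ be the supports of $a,c$. By transitivity $S\neq T$. The permutation $\alpha$ moves every point lying in just one of $S,T$. If $|S\cap T|=2$, it therefore fixes both common points. Then $a$ and $c$ agree on $S\cap T$, so $a$ preserves this set, which is impossible.

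Hence $|S\cap T|=3$, and we may take $a=(1\,2\,3\,4)$ and $T=\{2,3,4,5\}$. Now $4^\alpha=1$, so $1^\alpha=4$, that is, $4^c=2$. Thus $c=(3\,5\,4\,2)$ or $c=(3\,4\,2\,5)$. Transitivity forces $5^b=6$ and $6^b=1$. Replacing $b$ by some $a^kb$, we get $1^b=3$, and then $b=(1\,3\,4\,2\,5\,6)$ or $b=(1\,3\,2\,4\,5\,6)$. Exchanging $a$ and $b$ leads to the remaining case.

Let $a=(1\,2\,3\,4\,5\,6)$. Since $c=\alpha a$ is a $6$-cycle, the two transpositions of $\alpha$ are crossing chords of the hexagon. Up to rotation, $\alpha$ is $(1\,3)(2\,4)$, $(1\,4)(2\,5)$ or $(1\,3)(2\,5)$. The equation $a^b=c$ determines the coset $\langle a\rangle b$, so we may take, respectively,
\[b=(2\,4),\qquad b=(2\,5),\qquad b=(2\,4\,3\,5).\]
In the first case $\{1,3,5\}$ is a block, and in the second $\{1,4\}$ is a block. In the third, identify $1,\dots,6$ with the points $0,1,4,2,3,\infty$ of the projective line over $\mathbb F_5$. Then $a$ is $x\mapsto2/(x+2)$ and $b$ is $x\mapsto2x$, so $\langle a,b\rangle\leq PGL_2(5)$. Each case is a contradiction.
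\end{proof}

\section{Realization with alternating or symmetric monodromy}

The following example shows that indecomposability does not determine the group.

\begin{exe}
Consider $\{[2,2,1,1]\}$ on $T_1$. The pair $a=(1\,2\,3\,4\,5\,6)$, $b=(2\,4\,3\,5)$ gives an indecomposable realization with group contained in $PGL_2(5)$. The pair $a=(1\,2\,3)$, $b=(1\,3\,4\,5\,6)$ gives one with group $A_6$. By Proposition \ref{six}, none has group $\Sigma_6$.
\end{exe}

Call $(G,D)$ \emph{exceptional} if it is listed in (d) or is one of $(A_3,[3])$, $(A_4,[3,1])$, $(\Sigma_4,[2,2])$. The next statement, proved in Section 4, deals with one branch point on the Klein bottle and on the torus.

\begin{thm}\label{one}
Let $d\geq3$, let $D$ be a non-trivial even partition of $d$, and let $G\in\{A_d,\Sigma_d\}$.
\begin{itemize}
\item[(1)] There is a generating pair $(a,b)$ of $G$ with $w_-(a,b)\in D$.
\item[(2)] There is a generating pair $(a,b)$ of $G$ with $w_+(a,b)\in D$ if and only if $(G,D)$ is not exceptional.
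\end{itemize}
\end{thm}

Conjugating in $\Sigma_d$, we can make $w_\pm(a,b)$ any given element of $D$.

\medskip
\noindent{\bf Remark.} For $A_7$, $A_8$ and $A_9$, part (2) gives $7$, $9$ and $15$ cyclic structures. The smaller values $6$, $7$ and $10$ in \cite[Table 2]{Z} coincide with the numbers of distinct \emph{orders} of these commutators.

\begin{thm}\label{main}
Let $\chi(N)\leq0$, let $\D$ be non-trivial admissible data of degree $d$, and let $G\in\{A_d,\Sigma_d\}$ be compatible with $\D$. Then $\D$ is realized on $N$ with monodromy group $G$ if and only if none of the cases {\rm(a)--(d)} of the Introduction holds.
\end{thm}
\begin{proof}
Necessity was proved in Section 2. For sufficiency we solve (\ref{rel}), setting every unspecified generator equal to $1$. If $d=2$, all the $\gamma_i$ are $(1\,2)$ and there is nothing more to do. Let $d\geq3$.

Any non-empty list of non-trivial partitions has representatives with non-trivial product: if the product is $1$, replace the first factor by a different conjugate. Put $\alpha=\gamma_1\cdots\gamma_r$. It is even, and all the $\gamma_i$ lie in $G$. If $N$ is nonorientable, choose $\alpha\neq1$ and apply Theorem \ref{one}(1).

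Let $N=T_g$. By Theorem \ref{one}(2), we are done whenever $\alpha\neq1$ can be chosen with a cyclic structure that is not exceptional for $G$.

\emph{Degree $3$.} For $G=\Sigma_3$, any $\alpha\neq1$ works. For $G=A_3$ we have $r\geq2$, and we take $r$ cycles of length $3$ with product $1$.

\emph{Degree $4$.} Let $G=A_4$. The number of partitions $[3,1]$ is not one, so we can arrange that $\alpha\in V$. If $\alpha=1$, replace $\gamma_1$ by another element of $\gamma_1V$ with the same cyclic structure. Then $\alpha\in[2,2]$, as required.

Let $G=\Sigma_4$. If some $D_i\neq[2,2]$, then $\gamma_i$ has non-trivial image in $\Sigma_4/V\cong\Sigma_3$, a group with trivial centre. Conjugating $\gamma_i$ if necessary, we get $\alpha\notin V$, so $\alpha$ is a $3$-cycle. If all $D_i=[2,2]$, then $g\geq2$. We use the solution just found for $A_4$ on the first handle and put $a_2=(1\,2)$, $b_2=1$.

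\emph{Degree $d\geq5$ and $r=1$.} Only the exceptional pairs with $g\geq2$ remain. Choose a generating pair $(a_1,b_1)$ of $G$ such that $\gamma=w_+(a_1,b_1)$ is a $5$-cycle. Then write $\gamma^{-1}\alpha=w_+(a_2,b_2)$ with $a_2,b_2\in A_d$.

\emph{Degree $d\geq5$ and $r\geq2$.} Choose $\gamma_1\cdots\gamma_{r-1}\neq1$, let $A$ be its cyclic structure, and put $B=D_r$. The number $m=\nu(A)+\nu(B)$ is even. After a simultaneous conjugation of the first $r-1$ factors, $\alpha$ can be any product $\gamma\delta$ with $\gamma\in A$ and $\delta\in B$.

For $G=\Sigma_d$ we only have to avoid the identity and $[2,2,1,1]$. If $m=2$, take two transpositions whose product is a $3$-cycle. If $m\geq4$, Lemma \ref{eks} gives $\nu(\alpha)\geq\min(m,d-2)\geq3$.

For $G=A_d$, both $A$ and $B$ are even, so $m\geq4$. Every exceptional partition has defect at most $4$ and parts at most $3$. If $m=4$, we obtain a $5$-cycle from one of the products
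\[(1\,2\,3)\cdot(3\,4\,5),\qquad(1\,2)(3\,4)\cdot(2\,3)(4\,5),\qquad(1\,2)(3\,4)\cdot(1\,3\,5),\]
taken in the appropriate order. If $6\leq m\leq d-1$, Lemma \ref{eks} gives $\nu(\alpha)\geq6$. If $m\geq d$, it gives a cycle of $\alpha$ of length at least $4$; note that $d\geq8$ if $A=B=[2,\dots,2]$, since $A$ is even.
\end{proof}

\begin{cor}
On every $N$ with $\chi(N)\leq0$, all non-trivial admissible data of degree $d$ are realized by an indecomposable primitive covering whose monodromy group contains $A_d$. If $d\neq4,6$, the group can be taken to be $\Sigma_d$.
\end{cor}
\begin{proof}
When $\Sigma_d$ is excluded, $d$ is $4$ or $6$, and $A_d$ is compatible and not excluded.
\end{proof}

\section{Proof of Theorem \ref{one}}

The exceptional pairs were ruled out in Section 2, so we only have to construct generators. Write $\nu(D)=2h$. We distinguish three cases:
\begin{itemize}
\item[(1)] $h\geq2$ and $D\neq[4,2],[3,3],[2^4]$;
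\item[(2)] $h=1$;
\item[(3)] $D=[4,2]$, $[3,3]$ or $[2^4]$.
\end{itemize}

Let $a,c$ be cycles of the same length $l\geq2$, with supports $S,T$. We call $(a,c)$ \emph{aperiodic} if the identity is the only power of $a$ that preserves $S\cap T$. This implies $S\cap T\neq\emptyset$ and $S\neq T$. Put $e=|T\setminus S|=|S\setminus T|$. For $\varepsilon=\pm1$, the equation $a^b=c^{\varepsilon}$ gives $w_\varepsilon(a,b)=ac^{-1}$, so one pair $(a,c)$ serves for both surfaces.

\begin{lema}\label{blocks}
Let $(a,c)$ be aperiodic and $\varepsilon=\pm1$.
\begin{itemize}
\item[(1)] A transitive group containing $a$ and $c$ is primitive, unless $S\cup T$ lies in a proper block.
\item[(2)] If $a^b=c^\varepsilon$ and $\langle a,b\rangle$ is transitive, then it is primitive.
\item[(3)] A permutation $b$ as in {\rm(2)} exists. If $e\geq2$, it can be chosen of either parity.
\end{itemize}
\end{lema}
\begin{proof}
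(1) Consider a system of blocks of size $k$, with $1<k<d$. If $a$ preserves every block, then $S$ lies in one block and $l\leq k$. If $a$ moves a block, that block lies in $S$, the set $S$ is the union of its images under $\langle a\rangle$, and $l>k$. The same alternative therefore holds for $a$ and for $c$.

In the first alternative $S\cup T$ lies in one block, because $S\cap T\neq\emptyset$. In the second, $S\cap T$ is a union of blocks. The blocks inside $S$ are orbits of $a^{l/k}\neq1$, so this contradicts aperiodicity.

(2) A block containing $S$ and $T=S^b$ is preserved by $a$ and by $b$, so it is $\Omega$.

(3) Define $b:S\to T$ so that it carries the cycle $a$ to $c^\varepsilon$. Choose a bijection $\theta:T\setminus S\to S\setminus T$ and a point $y\in T\setminus S$, and let $y_1,\dots,y_k$ be the points outside $S\cup T$. Let $b$ agree with $\theta$ on the rest of $T\setminus S$, and let it send
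\[y\mapsto y_1\mapsto\dots\mapsto y_k\mapsto y^\theta .\]
Every point is carried into $S$ by a power of $b$, so $\langle a,b\rangle$ is transitive. Exchanging two values of $\theta$ multiplies $b$ by a transposition.
\end{proof}

Let $s$ be the number of parts of $D$ greater than $1$, and $f$ the number of parts equal to $1$. Then $d=s+f+2h$ and $s\leq2h$.

\begin{lema}\label{factor}
Let $h\geq2$. For each of the following sets of values there is an aperiodic pair $(a,c)$ with $ac^{-1}\in D$:
\begin{itemize}
\item[I)] $l=s+h$ and $e=h$;
\item[II)] $l=s+h+1$ and $e=h$, provided $f\geq1$;
\item[III)] $l=s+h+1$ and $e=h-1$, provided $f=0$.
\end{itemize}
\end{lema}
\begin{proof}
Let $d_1,\dots,d_s$ be the parts greater than $1$, and put $n=l-e$. We start from $a_0=(z_1\dots z_n)$ and a cycle $c_0$ on the same points, and write $\alpha_0=a_0c_0^{-1}$.

In I), $n=s$; take $c_0=a_0$ and let $d_s$ be the smallest of the $d_i$. In II), $n=s+1$; take $c_0=a_0$. In III), $n=s+2$. If some part exceeds $2$, assume $d_s\geq3$ and take
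\[c_0=(z_1\dots z_s\;z_{s+2}\;z_{s+1}),\qquad\alpha_0=(z_s\;z_{s+2}\;z_{s+1}).\]
Otherwise $s=2h\geq4$, and we take
\[c_0=(z_1\dots z_{s-1}\;z_{s+2}\;z_{s+1}\;z_s),\qquad\alpha_0=(z_{s-1}\;z_{s+1})(z_s\;z_{s+2}).\]

In all cases $z_1,\dots,z_s$ lie in different cycles of $\alpha_0$. Let $m_i$ be $d_i$ minus the length of the cycle through $z_i$. Then $m_i\geq0$, $\sum m_i=2e$, and the positive $m_i$ come first. Define successively
\[p_i=\min(m_i,\ e-p_1-\dots-p_{i-1}),\qquad q_i=m_i-p_i,\]
so that $\sum p_i=\sum q_i=e$. Form $a$ by inserting $p_i$ new points after each $z_i$, $i\leq s$, in $a_0$. Form $c$ by inserting $q_i$ further new points after $z_i$ in $c_0$. This uses $n+2e\leq d$ points.

The permutation $ac^{-1}$ is obtained from $\alpha_0$ by inserting those $p_i$ points after $z_i$, and those $q_i$ points, in reverse order, before $z_i$. Its cycle through $z_i$ thus has length $d_i$, and the points outside these $s$ cycles are fixed. Hence $ac^{-1}\in D$.

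It remains to check aperiodicity. Here $S\cap T=Z=\{z_1,\dots,z_n\}$, and the claim is clear if $n=1$. Let $n>1$. The indices with $p_i>0$ are $1,\dots,j$ for some $j\geq1$. We have $j<n$: in II) and III) because $s<n$, and in I) because $m_s\leq e$ gives $p_s=0$. Therefore $z_n$ is the only $x\in Z$ with $x^a\in Z$ and $x^{a^2}\notin Z$. A power of $a$ preserving $Z$ must fix $z_n$, so it is the identity.
\end{proof}

\subsection*{Case (1)}

Use I) if $s+h$ is odd, and whichever of II), III) applies if $s+h$ is even. Then $l$ is odd. We could have $e<2$ only in III) with $h=2$. There $f=0$ and $s\in\{2,4\}$, which gives exactly the three partitions of Case (3). So $e\geq2$.

By Lemma \ref{blocks}, for each $\varepsilon$ there is $b$ of either parity such that $w_\varepsilon(a,b)\in D$ and $K=\langle a,b\rangle$ is primitive. Since $a$ is even, it suffices to show that $K\geq A_d$.

We have $d-l\geq e\geq2$, and Theorem \ref{jones} settles the case $d-l\geq3$. In I), II) and III), the number $d-l$ equals $f+h$, $f+h-1$ and $h-1$. So $d-l=2$ forces $(h,f)=(2,0)$, $(2,1)$ and $(3,0)$, respectively. Then $d$ is odd and $5\leq d\leq4h+f\leq12$. If $d=5$, then $l=3$. If $d=7$ or $11$, then $d-1$ is not a prime power. Theorem \ref{jones} applies in these degrees.

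For $d=9$, the partition is $[5,2,2]$, $[4,3,2]$, $[3,3,3]$ or $[2^4,1]$. In the first two, a power of $ac^{-1}$ is a $5$-cycle or a $3$-cycle. For the last two, the construction gives, respectively,
\begin{align*}
a&=(1\,6\,7\,2\,3\,4\,5),&c&=(1\,2\,8\,9\,3\,5\,4),&a^2c^2&=(1\,7\,4\,8\,3)(5\,6\,9),\\
a&=(1\,6\,2\,7\,3\,4\,5),&c&=(1\,2\,3\,8\,4\,9\,5),&a^4c^{-1}&=(1\,2\,9\,4)(3\,6\,8)(5\,7),
\end{align*}
so $K$ contains a $3$-cycle. In all four cases $K\geq A_9$ by Theorem \ref{jones}.

\subsection*{Case (2)}

Let $l<d$, $a=(1\dots l)$ and $c=(c_1\dots c_l)$, where $c_1,\dots,c_l$ is an ordering of $2,\dots,l+1$. This pair is aperiodic, since $S\setminus T=\{1\}$. Define
\[i^{b_+}=c_i,\qquad i^{b_-}=c_{l+1-i}\qquad(1\leq i\leq l),\]
and let both $b_+$ and $b_-$ send $l+1\mapsto l+2\mapsto\dots\mapsto d\mapsto1$. Then $w_\pm(a,b_\pm)=ac^{-1}$, and $\langle a,b_\pm\rangle$ is primitive by Lemma \ref{blocks}(2).

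The sign of $b_+$ is $(-1)^{d-1}$ times the sign of the ordering. The sign of $b_-$ differs from it by $(-1)^{\lfloor l/2\rfloor}$. We use the following choices; the last is needed in Case (3).
\[
\begin{array}{c|c|c|c|c}
\text{row}&c_1\dots c_l&ac^{-1}&b_+\text{ is even for}&b_-\text{ is even for}\\\hline
1&2\,3&(1\,3\,2)&d\text{ odd}&d\text{ even}\\
2&2\,3\,4&(1\,4\,3)&d\text{ odd}&d\text{ even}\\
3&3\,2\,4&(1\,3)(2\,4)&d\text{ even}&d\text{ odd}\\
4&5\,2\,3\,4\,6&(1\,5)(4\,6)&d\text{ even}&d\text{ even}\\
5&5\,2\,3\,6\,4&(1\,5)(3\,6)&d\text{ odd}&d\text{ odd}\\
6&5\,2\,4\,6\,3&(1\,5)(2\,6\,4\,3)&d\text{ even}&d\text{ even}
\end{array}
\]
By Theorem \ref{jones}, the groups contain $A_d$ in rows 1--3, and also in rows 4--6 if $d\geq7$. For $d=6$, rows 4 and 6 give subgroups of $A_6$ containing elements of orders $5$ and $4$; in row 4, $ac=(1\,3\,6\,5)(2\,4)$. These subgroups equal $A_6$, because its maximal subgroups of order divisible by $5$ are isomorphic to $A_5$.

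\emph{The partition $[3,1^{d-3}]$.} Row 1 gives $\Sigma_d$ for both words. Row 2 gives $A_d$ for $w_+$ when $d\geq5$ is odd, and for $w_-$ when $d$ is even. For $w_-$ and odd $d\geq3$, put $u=(1\,2\dots d)$ and $v=(d\;\,d-1\dots3)$. Then $uv=(1\,2\,d)$, and $u,v$ generate $A_d$. They have odd order, so $u=x^2$ and $v=y^2$ with $\langle x,y\rangle=\langle u,v\rangle$.

\emph{The partition $[2,2,1^{d-4}]$.} If $d\geq7$, rows 4 and 5 give both groups for both words. For $w_+$, row 3 gives $A_4$, $\Sigma_5$ and $A_6$, and the other groups of degree at most $6$ are exceptional. For $w_-$, row 3 gives $\Sigma_4$, $A_5$ and $\Sigma_6$, and row 4 gives $A_6$. Finally, $x^2y^2=(1\,3)(2\,4)$ for the generators $x=(1\,3\,2)$, $y=(2\,4\,3)$ of $A_4$, and for the generators $x=(1\,2\,3\,4)$, $y=(1\,5)$ of $\Sigma_5$.

\subsection*{Case (3)}

Let $G=\Sigma_d$, where $d=6$ or $8$. Construction I) gives an aperiodic pair with $l=d-2$ and $S\cup T=\Omega$. In particular $a$ is odd, and $H=\langle a,c\rangle$ is primitive by Lemma \ref{blocks}(1). Choose $b$ with $a^b=c^\varepsilon$, and let $\tau$ exchange the two fixed points of $a$. Then $a^{\tau b}=c^\varepsilon$ as well.

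Suppose that neither $\langle a,b\rangle$ nor $\langle a,\tau b\rangle$ is $\Sigma_d$. Since $d-1$ is prime, Theorem \ref{jones}(2) shows that these two groups and their common subgroup $H$ all have the order of $PGL_2(d-1)$. They therefore coincide, and $\tau\in H$. This contradicts Theorem \ref{jones}(1), so one of the two pairs generates $\Sigma_d$.

Let $G=A_d$. For $[4,2]$, row 6 works for both words. The other two partitions are exceptional for $w_+$, so only $w_-$ remains. For $[3,3]$, apply an outer automorphism to the solution for $[3,1^3]$. For $[2^4]$, put
\[u=(1\,3\,5\,7\,8),\qquad v=(7\,6\,5\,4\,3\,2\,1),\qquad uv=(1\,2)(3\,4)(5\,6)(7\,8).\]
The group $\langle u,v\rangle$ is transitive and contains a $7$-cycle, so it is primitive. It contains a $5$-cycle and only even permutations, so it is $A_8$ by Theorem \ref{jones}. Taking the square roots of $u$ and $v$ in $\langle u\rangle$ and $\langle v\rangle$ completes the proof. \qed

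\end{document}
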